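\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\SU}{\operatorname{SU}(N)}
\newcommand{\Diff}{\operatorname{Diff}_\mu(\mathbb{S}^2)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Distance and diameter in Zeitlin's model]{Geodesic distance and diameter in Zeitlin's model of hydrodynamics}
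\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least action principle for an ideal fluid on the sphere defines a distance on the group of area-preserving diffeomorphisms. This group has infinite diameter, so the distance is not controlled by the displacement of the fluid particles. Zeitlin's model replaces the group by $\operatorname{SU}(N)$ with a right-invariant metric. Its solutions and curvatures converge as $N\to\infty$, and it has been argued that its diameter must therefore be unbounded.

We show that this is not the case, and we determine the limiting distance up to a constant factor. First, on the sphere of normalized area, the diameter of $\operatorname{SU}(N)$ converges to $\pi$. Second, the distance between quantized area-preserving maps is asymptotically bi-Lipschitz equivalent to their $L^2$ distance. It converges neither to Arnold's distance nor to Brenier's relaxation of it. Third, under a pressure condition with a sharp constant, which holds for short times, both the distance and the minimizing geodesics do converge to those of the Euler equations.
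\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal fluid can be studied through an initial value problem, in which the velocity is given at one instant, or through a two-point problem, in which the positions of all particles are given at two instants. The second problem leads to a distance between fluid configurations: the length of the shortest incompressible motion from one to the other.

This distance goes back to Arnold \cite{Arnold}, who identified the Euler equations with the geodesic equations of the $L^2$ metric on volume-preserving diffeomorphisms. Shnirelman \cite{Sh85,Sh94} proved that, on a cube of dimension at least three, it is bounded by a power of the $L^2$ distance between the two maps. Schiffer and Zizza \cite{SZ} reached the optimal power, which is one. In two dimensions no such inequality holds, because the trajectories form braids. Eliashberg and Ratiu \cite{ER} showed that the diameter is infinite for the disc, and Brandenbursky and Shelukhin \cite{BS} settled the last open case, the sphere. Close to the identity in a strong topology the situation is better; see Drivas, Heslin, and Misio\l ek \cite{DHM} for the torus.

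Brenier \cite{Br89,Br99} relaxed the two-point problem by allowing trajectories to split and cross. The relaxed problem has minimizers, and a smooth Euler flow is one of them as long as its pressure satisfies a one-sided bound. M\'erigot and Mirebeau \cite{MM} constructed a particle discretization that converges to the relaxed problem.

Zeitlin's model \cite{Ze91,Ze04}, built on Hoppe's quantization \cite{Hoppe}, is a discretization of a different kind. Its configuration space is the compact group $\SU$ with a right-invariant metric, so any two configurations are joined by a minimizing geodesic. Much is known about its initial value problem and its infinitesimal geometry. Gallagher \cite{Ga} and Modin and Viviani \cite{MV} proved convergence of solutions, Modin and Perrot \cite{MP} that of sectional curvatures and of Jacobi fields along steady flows, and Vrabel \cite{Vr} that of unstable spectra of zonal flows. Less is known about its distance. Le Brigant, Lichtenfelz, and Preston \cite{LLP} showed that every geodesic has a conjugate point and deduced a diameter bound, quadratic in $N$ in their scaling. They also argued that a bound uniform in $N$ is impossible, since it would carry over to the diffeomorphism group.

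This raises the following question: does the distance in Zeitlin's model converge to Arnold's distance, or to Brenier's, and if not, what does it measure? We answer it on the sphere.

In \autoref{sec:euler} we recall the two classical distances, and in \autoref{sec:zeitlin} Zeitlin's metric. The results are stated in \autoref{sec:results}, and \autoref{sec:prelim} collects estimates for quantized maps. In \autoref{sec:diam} we prove that the diameter has a finite limit. The reason is that a matrix flow can exchange two distant parcels without moving the fluid between them. The main result, proved in \autoref{sec:shn}, is that Zeitlin's distance satisfies Shnirelman's inequality with the optimal power as $N\to\infty$, although the fluid is two-dimensional. In \autoref{sec:short} we show that the model nevertheless solves the two-point problem correctly for short times. The authors of \cite{LLP} used their argument to conclude that the conjugate locus is not bounded uniformly in $N$. That conclusion is true, and we prove it in Appendix~\ref{sec:conj}.

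\section{Least action on the sphere}\label{sec:euler}

Let $\Sp\subset\mathbb R^3$ be the unit sphere and $\mu$ its area measure, normalized to total mass one. (For total mass $4\pi$, multiply all lengths by $\sqrt{4\pi}$.) Norms and inner products without a subscript are those of $L^2$. We write $\mathcal G$ for the group of invertible measurable maps of $\Sp$ that preserve $\mu$, and $\Diff\subset\mathcal G$ for the orientation-preserving diffeomorphisms among them. Maps are regarded as elements of $L^2(\Sp,\mathbb R^3)$.

The Poisson bracket is $\{f,g\}=x\cdot(\nabla f\times\nabla g)$. A stream function $\psi$, always of zero mean, defines the velocity field $u$ with components $u_j=\{x_j,\psi\}$. Every divergence-free field arises in this way. The flow $\gamma_t$ of $u_t$ has length $\int\norm{u_t}\,dt$, and \emph{Arnold's distance} $d_A(\varphi)$ is the infimum of the lengths of smooth flows from $\id$ to $\varphi\in\Diff$. It is unbounded \cite{BS}.

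A \emph{generalized flow} is a random absolutely continuous path $(Y_t)_{0\le t\le1}$ in $\Sp$ such that each $Y_t$ has law $\mu$. Its action is
\[
\mathcal A(Y)=\E\int_0^1\abs{\dot Y_t}^2\,dt .
\]
\emph{Brenier's distance} $d_B(\varphi)$ is the infimum of $\mathcal A(Y)^{1/2}$ subject to $Y_1=\varphi(Y_0)$. Thus $\norm{\varphi-\id}\le d_B(\varphi)\le d_A(\varphi)$.

A smooth flow on $[0,\tau]$ solves the Euler equations with pressure $p$ if, in $\mathbb R^3$,
\begin{equation}\label{eq:euler}
\ddot\gamma_t=-a_t\circ\gamma_t,\qquad a_t(x)=\nabla p_t(x)+\abs{u_t(x)}^2x .
\end{equation}
Its speed $\norm{u_t}$ is then constant. Since $p$ is smooth and $-x\cdot(y-x)=\frac12\abs{y-x}^2$, there is a $\Lambda\ge0$ such that
\begin{equation}\label{eq:pressure}
p_t(y)-p_t(x)-a_t(x)\cdot(y-x)\le\frac\Lambda2\abs{y-x}^2
\qquad(x,y\in\Sp,\ 0\le t\le\tau).
\end{equation}
The condition $\Lambda\tau^2<\pi^2$ is a spherical form of Brenier's criterion for minimality \cite{Br89}.

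\section{Zeitlin's metric on the sphere}\label{sec:zeitlin}

\subsection{Quantization of functions}
Let $N\ge2$ and $\hbar=2/\sqrt{N^2-1}$. For $N\times N$ matrices put
\[
\an{A,B}=\frac1N\re\tr(A^\dagger B),\qquad [A,B]_N=\frac1{i\hbar}[A,B].
\]
For triples of matrices the inner product is summed over the components. Let $X=(X_1,X_2,X_3)$ be $\hbar$ times the Hermitian spin matrices of the irreducible representation of $\mathfrak{so}(3)$ on $\mathbb C^N$. Then $[X_1,X_2]_N=X_3$, cyclically, and $\sum_jX_j^2=I$. In particular $\norm X=1$.

Let $\Pi_x$ be the projection onto the top eigenvector of $x\cdot X$. The \emph{Toeplitz quantization} of a function $f$ is
\[
T_Nf=N\int_{\Sp}f(x)\,\Pi_x\,d\mu(x).
\]
It is applied to vector-valued functions componentwise. The map $T_N$ is positive and commutes with rotations, and
\begin{equation}\label{eq:basic}
T_N1=I,\qquad \frac1N\tr T_Nf=\int f\,d\mu,\qquad T_N\id=\beta_NX,\quad\beta_N=\sqrt{\frac{N-1}{N+1}} .
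\end{equation}
The infinitesimal form of the rotational symmetry is the exact identity
\begin{equation}\label{eq:equiv}
[X_j,T_Nf]_N=T_N\{x_j,f\}.
\end{equation}
For general brackets we use the theorem of Bordemann, Meinrenken, and Schlichenmaier \cite{BMS}, in the form given by Charles and Polterovich \cite{CP}:
\begin{equation}\label{eq:bracket}
\norm{[T_Nf,T_Ng]_N-T_N\{f,g\}}_{\mathrm{op}}\le\frac CN\norm f_{C^3}\norm g_{C^3},
\end{equation}
where $C$ is an absolute constant.

\subsection{The metric}
A curve in $\SU$ can be written as $\dot U=-\frac i\hbar PU$ with a traceless Hermitian \emph{stream matrix} $P$. In Zeitlin's metric its speed is $\norm P_{H^1_N}$, where
\[
\norm P_{H^1_N}^2=\an{P,-\Delta_NP}=\sum_j\norm{[X_j,P]_N}^2
\]
and $\Delta_N=\sum_j[X_j,[X_j,\cdot\,]_N]_N$ is the Hoppe--Yau Laplacian \cite{HY}. The geodesics solve the Euler--Zeitlin equations $\dot W+[W,P]_N=0$, $W=-\Delta_NP$. We denote the Riemannian distance by $d_N$. It is right-invariant.

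The triple $U^\dagger XU$ plays the role of the particle positions. Its derivative is $U^\dagger[X,P]_NU$, so
\begin{equation}\label{eq:immersion}
\norm P_{H^1_N}=\Big\lVert\frac d{dt}U^\dagger XU\Big\rVert .
\end{equation}
Thus $U\mapsto U^\dagger XU$ is an isometric immersion of $\SU$ into a Euclidean unit sphere.

\subsection{Quantization of maps}
We say that a sequence $U_N\in\SU$ \emph{quantizes} $\varphi\in\mathcal G$ if
\[
\norm{U_N^\dagger XU_N-T_N\varphi}\to0\quad\text{as}\quad N\to\infty .
\]
This is a weak form of the Egorov property by which quantum maps are usually defined (\emph{cf.}~\cite{MOK}). For a smooth flow $\gamma_t$ with stream function $\psi_t$, the \emph{quantized flow} is the solution of
\begin{equation}\label{eq:qflow}
\dot V_N=-\frac i\hbar(T_N\psi_t)V_N,\qquad V_N(0)=I .
\end{equation}
Lemma~\ref{lem:maps} below shows that $V_N(t)$ quantizes $\gamma_t$, and that every $\varphi\in\mathcal G$ has a quantization. It also shows that the length of $V_N$ converges to that of $\gamma$. So the metric is scaled correctly for a comparison with $d_A$.

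\section{Distance results}\label{sec:results}

\subsection{Diameter}
The first result shows that the infinite diameter of $\Diff$ is not seen by the matrix groups.

\begin{theorem}\label{thm:diam}
The diameter of $\SU$ in Zeitlin's metric is at most $\pi+2\pi/\sqrt{N-1}$, and it converges to $\pi$ as $N\to\infty$.
\end{theorem}

\subsection{Shnirelman's inequality}
The main result identifies what the distance measures.

\begin{theorem}\label{thm:shn}
There is an absolute constant $C$ with the following property. If $U_N$ and $U_N'$ quantize $\varphi$ and $\varphi'$ in $\mathcal G$, then
\[
\norm{\varphi-\varphi'}\le\liminf_{N\to\infty}d_N(U_N,U_N')\le\limsup_{N\to\infty}d_N(U_N,U_N')\le C\norm{\varphi-\varphi'} .
\]
The lower and upper limits depend only on $\varphi$ and $\varphi'$.
\end{theorem}

Either theorem rules out convergence of $d_N$ to Arnold's distance. One might then expect Brenier's distance in the limit, but matrix flows can be shorter than all generalized flows.

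\begin{proposition}\label{prop:gap}
There is a $\varphi\in\Diff$ such that, for every quantization $U_N$ of $\varphi$,
\[
\limsup_{N\to\infty}d_N(I,U_N)<1.9\qquad\text{and}\qquad d_B(\varphi)>2.1 .
\]
\end{proposition}

\subsection{Minimizing geodesics}
Along a short Euler flow there are no such shortcuts.

\begin{theorem}\label{thm:short}
Let $\gamma_t$, $0\le t\le\tau$, be a smooth Euler flow with $\gamma_0=\id$, stream function $\psi_t$, and length $L$. Assume \eqref{eq:pressure} with $\Lambda\tau^2<\pi^2$. Let $U_N(t)$, $0\le t\le\tau$, be minimizing geodesics in $\SU$ with stream matrices $P_N(t)$, such that $U_N(0)=I$ and $U_N(\tau)$ quantizes $\gamma_\tau$. Then $L=d_A(\gamma_\tau)$, and the three quantities
\[
\abs{d_N(I,U_N(\tau))^2-L^2},\quad
\sup_t\norm{U_N^\dagger XU_N-T_N\gamma_t}^2,\quad
\int_0^\tau\norm{P_N-T_N\psi_t}_{H^1_N}^2\,dt
\]
tend to zero. They are $O(1/N)$ if $U_N(\tau)$ is the endpoint of the quantized flow \eqref{eq:qflow}.
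\end{theorem}

The constant $\pi^2$ cannot be increased. Rigid rotation with angular velocity one has $p=\frac12(x_1^2+x_2^2)$ and $\Lambda=1$, and for $\tau>\pi$ its endpoint is reached by a shorter rotation.

\begin{remark}
We do not prove that the lower and upper limits in \autoref{thm:shn} agree for every pair of maps.
\end{remark}

\section{Couplings and preliminary estimates}\label{sec:prelim}

To $U\in\SU$ we associate the measure
\[
d\kappa_U(x,y)=N\tr(\Pi_xU^\dagger\Pi_yU)\,d\mu(x)\,d\mu(y)
\]
on $\Sp\times\Sp$. It is nonnegative, and for real functions $f,g$
\begin{equation}\label{eq:coupling}
\int f(x)g(y)\,d\kappa_U=\an{T_Nf,U^\dagger(T_Ng)U}.
\end{equation}
By \eqref{eq:basic}, both of its marginals equal $\mu$. Lipschitz constants below refer to the Euclidean distance.

\begin{lemma}\label{lem:coupling}
For real $f,g\in L^2$ we have $\norm{T_Nf}\le\norm f$ and $\an{T_Nf,T_Ng}\to\an{f,g}$. If $f,g$ are Lipschitz, $U\in\SU$, and $\varphi\in\mathcal G$, then
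\begin{gather}
\abs{\an{f,g}-\an{T_Nf,T_Ng}}\le\frac2{N+1}\Lip(f)\Lip(g),\label{eq:inner}\\
\norm{U^\dagger(T_Nf)U-T_N(f\circ\varphi)}^2\le\Lip(f)^2\int\abs{y-\varphi(x)}^2\,d\kappa_U,\label{eq:transport}\\
\int\abs{y-\varphi(x)}^2\,d\kappa_U=2-2\beta_N\an{T_N\varphi,U^\dagger XU}.\label{eq:cost}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\norm{T_Nf}$ is the Cauchy--Schwarz inequality in \eqref{eq:coupling} with $U=I$. Formula \eqref{eq:cost} follows from \eqref{eq:coupling} and \eqref{eq:basic}. In particular, $\int\abs{x-y}^2d\kappa_I=4/(N+1)$. Now \eqref{eq:inner} follows from
\[
\an{f,g}-\an{T_Nf,T_Ng}=\frac12\int\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,d\kappa_I ,
\]
and the convergence for $f,g\in L^2$ follows by density. Finally, the left side of \eqref{eq:transport} is at most
\[
2\norm f^2-2\int f(\varphi(x))f(y)\,d\kappa_U=\int\abs{f(y)-f(\varphi(x))}^2\,d\kappa_U .\qedhere
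\]
\end{proof}

\begin{lemma}\label{lem:maps}
\leavevmode
\begin{enumerate}
\item[(i)] If $U_N$ and $U'_N$ quantize $\varphi$ and $\varphi'$, then $U_NU'_N$ quantizes $\varphi\circ\varphi'$ and $U_N^{-1}$ quantizes $\varphi^{-1}$.
\item[(ii)] Every $\varphi\in\mathcal G$ has a quantization.
\item[(iii)] The quantized flow \eqref{eq:qflow} satisfies $\norm{V_N(t)^\dagger XV_N(t)-T_N\gamma_t}=O(1/N)$. Its length is at most that of $\gamma$ and converges to it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right side of \eqref{eq:cost} tends to zero for $U=U_N$. By \eqref{eq:transport} and density,
\[
\norm{U_N^\dagger(T_Nf)U_N-T_N(f\circ\varphi)}\to0\qquad\text{for all }f\in L^2 .
\]
The choice $f=\varphi^{-1}$ gives the claim for the inverse. The same statement for $U_N'$, with $f=\varphi$, gives the claim for the product.

(ii) Let $A_1,\dots,A_m$ be a measurable partition of $\Sp$. Choose integers $n_k=n_k(N)\ge0$ with sum $N$ and $n_k/N\to\mu(A_k)$. We claim that there are mutually orthogonal projections $Q_k$ of rank $n_k$ with $\norm{Q_k-E_k}\to0$, where $E_k=T_N1_{A_k}$.

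Indeed, $0\le E_k\le I$, so $\norm{E_jE_k}^2\le\an{E_j,E_k}\to0$ for $j\ne k$. As $\sum_kE_k=I$, also $\norm{E_k^2-E_k}\to0$. For $H=\sum_kkE_k$ and any polynomial $q$, it follows that
\[
\Big\lVert q(H)-\sum_kq(k)E_k\Big\rVert\to0 .
\]
Taking traces, we see that the eigenvalue distribution of $H$ converges to $\sum_k\mu(A_k)\delta_k$. Order an eigenbasis of $H$ by increasing eigenvalue, and let $Q_k$ project onto consecutive groups of $n_k$ vectors. Then $\norm{q(H)-\sum_kq(k)Q_k}\to0$ as well. Interpolation polynomials $q$ give the claim.

Now take cells $A_k$ of diameter at most $\varepsilon$. Apply the claim to the partitions $(A_k)$ and $(\varphi^{-1}A_k)$ with the same ranks, obtaining $Q_k$ and $Q_k'$. Choose $U_N\in\SU$ with $U_N^\dagger Q_kU_N=Q_k'$ for all $k$. Comparing $\id$ with a map that is constant on each cell, we get $\limsup\norm{U_N^\dagger XU_N-T_N\varphi}\le2\varepsilon$. A diagonal sequence quantizes $\varphi$.

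(iii) Fix $t$ and put $f_s=\gamma_t\circ\gamma_s^{-1}$, so that $\partial_sf_s+\{f_s,\psi_s\}=0$. Then
\[
\frac d{ds}V_N^\dagger(T_Nf_s)V_N=V_N^\dagger\big([T_Nf_s,T_N\psi_s]_N-T_N\{f_s,\psi_s\}\big)V_N ,
\]
which is $O(1/N)$ by \eqref{eq:bracket}. Integrate from $0$ to $t$ and use \eqref{eq:basic}. As in \cite{MP}, the $H^1_N$ norm is handled by the exact identity \eqref{eq:equiv}. It gives $\norm{T_N\psi_t}_{H^1_N}=\norm{T_Nu_t}$, and Lemma~\ref{lem:coupling} applies.
\end{proof}

\section{Proof of the convergence of the diameter}\label{sec:diam}

We join $I$ to $U$ by a one-parameter subgroup and average over the branch of the logarithm. Such averaging is familiar from the lifting of circle-valued maps \cite{DI}.

Let $e_1,\dots,e_N$ be an orthonormal eigenbasis of $U$ with eigenvalues $e^{i\theta_k}$. Define a probability measure on $\mathbb R/2\pi\mathbb Z\simeq[0,2\pi)$ by
\[
\sigma_U=\frac1N\sum_{k,l}\sum_{j=1}^3\abs{e_k^\dagger X_je_l}^2\,\delta_{\theta_k-\theta_l}.
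\]
For every integer $n$,
\begin{equation}\label{eq:moments}
\int\abs{1-e^{in\theta}}^2\,d\sigma_U=\norm{U^{-n}XU^n-X}^2 .
\end{equation}

\begin{lemma}\label{lem:log}
For every $U\in\SU$,
\[
d_N(I,U)\le\Big(\int\theta(2\pi-\theta)\,d\sigma_U\Big)^{1/2}+\frac{2\pi}{\sqrt{N-1}} .
\]
\end{lemma}

\begin{proof}
Let $A_\alpha$ be the Hermitian matrix with $e^{iA_\alpha}=U$ and spectrum in $[\alpha,\alpha+2\pi)$. The curve $\exp\big(it(A_\alpha-\frac1N\tr A_\alpha)\big)$, $0\le t\le1$, lies in $\SU$ and ends at $U$ times a central element. By \eqref{eq:immersion} its length is $\norm{[A_\alpha,X]}$.

Take $\alpha$ uniformly distributed in $[0,2\pi)$, and let $\theta\in[0,2\pi)$ represent $\theta_k-\theta_l$. The distance between the corresponding eigenvalues of $A_\alpha$ is $\theta$ with probability $1-\theta/2\pi$, and $2\pi-\theta$ otherwise. Its mean square is $\theta(2\pi-\theta)$. Hence, for some $\alpha$,
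\[
\norm{[A_\alpha,X]}^2\le\int\theta(2\pi-\theta)\,d\sigma_U .
\]

By right invariance, it remains to join $I$ to each central element. Let $Q$ project onto the top $k$ eigenvectors of $X_3$. The curve $\exp(2\pi it(Q-k/N))$ ends at $e^{-2\pi ik/N}I$ and has length $2\pi\norm{[Q,X]}$. In the eigenbasis of $X_3$, the matrices $X_1$ and $X_2$ are tridiagonal. Each of $[Q,X_1]$ and $[Q,X_2]$ has at most two nonzero entries, of modulus $\frac\hbar2\sqrt{k(N-k)}$. Therefore $\norm{[Q,X]}^2=\hbar^2k(N-k)/N\le1/(N-1)$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:diam}]
The upper bound follows from $\theta(2\pi-\theta)\le\pi^2$. For the lower bound, let $U_N$ quantize the antipodal map. Then $\norm{U_N^\dagger XU_N+X}\to0$. By \eqref{eq:immersion}, $d_N(I,U_N)$ is at least the angle between the unit vectors $X$ and $U_N^\dagger XU_N$, which tends to $\pi$.
\end{proof}

We record further consequences of Lemma~\ref{lem:log}. On $[0,2\pi]$ we have $\theta(2\pi-\theta)\le4\pi\sin(\theta/2)=2\pi\abs{1-e^{i\theta}}$. Together with \eqref{eq:moments} and right invariance, this gives
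\begin{equation}\label{eq:holder}
d_N(U,V)\le\big(2\pi\norm{U^\dagger XU-V^\dagger XV}\big)^{1/2}+\frac{2\pi}{\sqrt{N-1}} .
\end{equation}
So the distance between two quantizations of the same map tends to zero. This proves the last assertion of \autoref{thm:shn}, and it allows us to define
\[
\ell(\varphi)=\limsup_{N\to\infty}d_N(I,U_N),\qquad U_N\text{ any quantization of }\varphi\in\mathcal G .
\]

\begin{lemma}\label{lem:ell}
We have $\ell(\varphi\circ\varphi')\le\ell(\varphi)+\ell(\varphi')$ and $\ell(\varphi^{-1})=\ell(\varphi)$. Moreover:
\begin{enumerate}
\item[(i)] $\ell(\varphi)\le(2\pi\norm{\varphi-\id})^{1/2}$;
\item[(ii)] $\ell(\varphi)\le d_A(\varphi)$ if $\varphi\in\Diff$;
\item[(iii)] $\ell(\varphi)\le\frac\pi2\norm{\varphi-\id}$ if $\varphi\circ\varphi=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything except (iii) follows from Lemma~\ref{lem:maps}, right invariance, and \eqref{eq:holder}. In (iii), $U_N^2$ quantizes the identity. By \eqref{eq:moments} with $n=2$, every weak limit of $\sigma_{U_N}$ is supported on $\{0,\pi\}$. On this set the continuous periodic functions $\theta(2\pi-\theta)$ and $\frac{\pi^2}4\abs{1-e^{i\theta}}^2$ agree. Now apply Lemma~\ref{lem:log} and \eqref{eq:moments} with $n=1$.
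\end{proof}

\section{Proof of Shnirelman's inequality}\label{sec:shn}

The lower bound in \autoref{thm:shn} follows from \eqref{eq:immersion} and Lemma~\ref{lem:coupling}. By right invariance and Lemma~\ref{lem:maps}(i), the upper bound reduces to
\begin{equation}\label{eq:goal}
\ell(\varphi)\le C\norm{\varphi-\id}.
\end{equation}
We deduce this from Lemma~\ref{lem:ell} alone. We first extend $\ell$ to random configurations and show that generalized flows can be imitated by smooth flows and involutions. We then realize $\varphi$, on one third of the fluid at a time, by a stationary generalized flow between two exchanges.

\subsection{Random configurations}
A \emph{configuration} is a random point $Y\colon\Omega\to\Sp$ with law $\mu$, defined on a standard probability space $\Omega$, necessarily without atoms.

\begin{lemma}\label{lem:D}
There is a pseudometric $D$ on configurations such that $D(Y,Y')$ depends only on the joint law of $(Y,Y')$ and
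\begin{enumerate}
\item[(i)] $D(Y,Y')\le(2\pi\norm{Y-Y'})^{1/2}$;
\item[(ii)] $D(Y,\varphi(Y))=\ell(\varphi)$ for $\varphi\in\mathcal G$;
\item[(iii)] $D(Y,Y')\le\frac\pi2\norm{Y-Y'}$ if $(Y,Y')$ and $(Y',Y)$ have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that standard atomless measure spaces of equal finite mass are isomorphic. Let $(A_i)$ be a finite partition of $\Sp$ into sets of diameter at most $\varepsilon$. Matching each $Y^{-1}(A_i)$ with $A_i$ gives an invertible configuration within $\varepsilon$ of $Y$. So invertible configurations are dense.

For invertible $Y,Y'$ put $D(Y,Y')=\ell(Y'\circ Y^{-1})$. By Lemma~\ref{lem:ell} this is a pseudometric satisfying (i). It therefore extends by continuity to all configurations, and it is invariant under isomorphisms of probability spaces.

Suppose that two pairs give the same probabilities to the sets $A_i\times A_j$. Matching the corresponding events gives an isomorphism under which the pairs are within $\varepsilon$ of each other in each component. Their values of $D$ then differ by at most $2\sqrt{2\pi\varepsilon}$. Hence $D$ depends only on the joint law, and (ii) follows by taking $Y$ invertible.

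In the situation of (iii), split each $A_i$ into sets $A_{ij}$ of measure $\mathbb P(Y\in A_i,\,Y'\in A_j)$. By symmetry there is an involution $\varphi\in\mathcal G$ that exchanges $A_{ij}$ and $A_{ji}$. Compare $(Y,Y')$ with $(\id,\varphi)$, apply Lemma~\ref{lem:ell}(iii), and let $\varepsilon\to0$.
\end{proof}

\subsection{Generalized flows}
The smoothing and the multiphase description in the next proof are standard; see \cite{Sh94,Br99,AF}. The relative motion of the phases will be produced by exchanges.

\begin{proposition}\label{prop:gen}
Every generalized flow satisfies $D(Y_0,Y_1)\le5\,\mathcal A(Y)^{1/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: smooth phases.} Assume $\mathcal A(Y)<\infty$ and fix $\varepsilon>0$. Let the label $K$ be the index of the cell containing $Y_1$, in a finite partition of $\Sp$ into cells of positive measure and diameter at most $\varepsilon$. Choose a point $y_i$ in each cell.

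Extend $Y_t$ as a constant for $t\le0$ and for $t\ge1$. Let $S$ be a random number with a smooth density compactly supported in $(0,1)$. Let $\mathcal R$ be a random rotation with a smooth positive density on $\operatorname{SO}(3)$ and $\E\norm{\mathcal R-I}_{\mathrm{op}}^2\le\varepsilon^2$. Take $Y$, $S$, $\mathcal R$ independent, and put $\tilde Y_t=\mathcal RY_{t-S}$ for $0\le t\le2$. Define densities $c_i$ and vector fields $v_i$ by
\[
\int fc_i\,d\mu=\E\big[1_{K=i}f(\tilde Y_t)\big],\qquad
\int w\cdot v_i\,c_i\,d\mu=\E\big[1_{K=i}\,w(\tilde Y_t)\cdot\partial_t\tilde Y_t\big]
\]
for all test functions $f$ and vector fields $w$. Because of the averaging over $S$ and $\mathcal R$, they are smooth on $[0,2]\times\Sp$, and
\[
c_i>0,\qquad\sum_ic_i=1,\qquad\partial_tc_i+\dv(c_iv_i)=0 .
\]
Thus $\bar v=\sum_ic_iv_i$ is divergence-free. Put $e(t)^2=\sum_i\int c_i\abs{v_i-\bar v}^2d\mu$. By Jensen's inequality,
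\begin{equation}\label{eq:jensen}
\int_0^2\big(e^2+\norm{\bar v}^2\big)\,dt=\int_0^2\sum_i\int c_i\abs{v_i}^2\,d\mu\,dt\le\mathcal A(Y).
\end{equation}

\emph{Step 2: one time step.} Let $(Z,J)$ be a point with a label, whose joint law has the densities $c_i=c_i(t)$. Let $h>0$ be small. The error terms below are uniform in $t$ and in space, with constants that depend on the smooth fields of Step 1.

Let $\Phi_{ij}$ be the time-$h$ flow of the frozen field $2(v_i-v_j)(t)$. For each ordered pair $(i,j)$, and with weight $\frac14c_ic_j\,d\mu(x)$, move label $i$ from $x$ to $\Phi_{ij}(x)$ and label $j$ from $\Phi_{ij}(x)$ to $x$. The density of label $i$ that is asked to move is
\[
\frac14\sum_j\big(c_ic_j+(\Phi_{ji})_\#(c_ic_j)\big)=\frac12c_i+O(h)\le c_i ,
\]
where $\#$ denotes the push-forward of densities. Leave the remaining mass where it is. This defines a random transition from $(Z,J)$ to $(Z',J)$. The law of $(Z,Z')$ is symmetric, so $Z'$ is a configuration. Since $\sum_{i,j}\int c_ic_j\abs{v_i-v_j}^2d\mu=2e^2$,
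\[
\norm{Z'-Z}=\Big(\frac12\sum_{i,j}\int c_ic_j\abs{\Phi_{ij}(x)-x}^2d\mu\Big)^{1/2}\le2he+O(h^2).
\]
The new density of label $i$ is
\[
c_i+\frac14\sum_j\big((\Phi_{ij})_\#(c_ic_j)-(\Phi_{ji})_\#(c_ic_j)\big)=c_i-h\dv\big(c_i(v_i-\bar v)\big)+O(h^2).
\]

Next let $Z''$ be the image of $Z'$ under the time-$h$ flow of $\bar v(t)$. The density of label $i$ becomes $c_i-h\dv(c_iv_i)+O(h^2)=c_i(t+h)+O(h^2)$. These densities sum to one at every point, as do the $c_i(t+h)$. We can therefore change the label, with probability $O(h^2)$ and without changing $Z''$, so that the densities are exactly $c_i(t+h)$. By Lemmas~\ref{lem:D} and \ref{lem:ell}(ii),
\begin{equation}\label{eq:step}
D(Z,Z'')\le h\big(\pi e+\norm{\bar v}\big)+O(h^2).
\end{equation}

\emph{Step 3: iteration.} Take $h=2/n$ and iterate Step 2 on an enlarged probability space, starting from $(Z_0,J_0)=(\tilde Y_0,K)$. The final pair $(Z_n,J_n)$ has the law of $(\mathcal RY_1,K)$, so $\norm{Z_n-y_{J_n}}\le2\varepsilon$. Also $\mathbb P(J_n\ne K)=O(h)$. Hence
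\[
\norm{Z_0-Y_0}\le\varepsilon,\qquad\norm{Z_n-Y_1}\le3\varepsilon+O(h^{1/2}).
\]
Summing \eqref{eq:step} and using \eqref{eq:jensen}, we get
\[
\limsup_{n\to\infty}D(Z_0,Z_n)\le\int_0^2\big(\pi e+\norm{\bar v}\big)\,dt\le\big(2(1+\pi^2)\mathcal A(Y)\big)^{1/2}\le5\,\mathcal A(Y)^{1/2}.
\]
Apply Lemma~\ref{lem:D}(i) at both ends and let $\varepsilon\to0$.
\end{proof}

\subsection{Paths with bounded density}
The geodesics from $x$ to $\varphi(x)$ may concentrate, so we spread them out. We then estimate their traffic intensity, in the sense of Carlier, Jimenez, and Santambrogio \cite{CJS}, by the maximal function argument behind the pointwise inequality for Sobolev functions \cite{Haj}. Finally we let the particles move faster where the traffic is heavy.

\begin{lemma}\label{lem:traffic}
Let $\varphi\in\mathcal G$. There is a measurable family of absolutely continuous paths $\Gamma_{x,\zeta}\colon[0,1]\to\Sp$ from $x$ to $\varphi(x)$, indexed by $x\in\Sp$ and $\zeta\in[0,1]$, with the following properties. If $x$, $\zeta$, and $s\in[0,1]$ are independent and uniformly distributed, then the law of $\Gamma_{x,\zeta}(s)$ is at most $2\mu$, and
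\[
\mathcal A_0\coloneqq\E\abs{\dot\Gamma_{x,\zeta}(s)}^2\le C\norm{\varphi-\id}^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $r(x)=\dist(x,\varphi(x))\le\frac\pi2\abs{\varphi(x)-x}$ be the spherical distance. Where $r=0$ we use the constant path. Elsewhere, use $\zeta$ to choose a point $z$ uniformly in the geodesic disc $B(x,r)$. Let $\Gamma$ consist of shortest arcs $[x,z]$ and $[z,\varphi(x)]$. Its length satisfies $r\le\abs\Gamma\le3r$.

Let $g\ge0$ be a Borel function and $Mg$ its Hardy--Littlewood maximal function. For $y\in\Sp$ and $R\le\pi$, polar coordinates with $\rho=\dist(y,\cdot)$ give
\[
\int_{B(y,R)}\Big(\int_{[y,z]}g\,dl\Big)d\mu(z)=\int_{B(y,R)}g\,\frac{\cos\rho-\cos R}{\sin\rho}\,d\mu\le R^2\int_{B(y,R)}\frac g\rho\,d\mu ,
\]
where $dl$ is arc length. Summing over dyadic annuli, we bound the right side by $CR^3Mg(y)$. Apply this to $B(x,r)$ and to $B(\varphi(x),\min(2r,\pi))\supset B(x,r)$, and divide by $\mu(B(x,r))\ge r^2/\pi^2$. With the $L^2$ maximal inequality we obtain
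\[
\E\int_\Gamma g\,dl\le C\int r(x)\big(Mg(x)+Mg(\varphi(x))\big)\,d\mu\le C\norm{\varphi-\id}\,\norm g .
\]
Hence there is a finite Borel function $m\ge0$ such that
\begin{equation}\label{eq:intensity}
\E\int_\Gamma g\,dl=\int gm\,d\mu,\qquad\norm m\le C\norm{\varphi-\id}.
\end{equation}

Parametrize $\Gamma$ by the clock $dt=dl/(\abs\Gamma+m)$. This clock is absolutely continuous with positive derivative almost everywhere, so its inverse is absolutely continuous. The path arrives at $\varphi(x)$ by time one, and we let it rest there afterwards. Then
\[
\mathcal A_0=\E\int_\Gamma(\abs\Gamma+m)\,dl=\E\abs\Gamma^2+\norm m^2\le C\norm{\varphi-\id}^2 .
\]
By \eqref{eq:intensity}, almost every path has zero length in $\{m=0\}$. So the mean time spent moving in a Borel set $A$ is at most $\E\int_\Gamma1_{A\cap\{m>0\}}m^{-1}dl\le\mu(A)$. The mean time spent resting in $A$ is at most $\mu(\varphi^{-1}A)=\mu(A)$.
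\end{proof}

\subsection{A stationary flow between two exchanges}
We now prove \eqref{eq:goal}. With $x,\zeta,s$ as in Lemma~\ref{lem:traffic}, define for $0\le t\le1$
\[
Z_t=\begin{cases}\Gamma_{x,\zeta}(s+t),&s+t\le1,\\ \Gamma_{\varphi(x),\zeta}(s+t-1),&s+t>1.\end{cases}
\]
This path is absolutely continuous. Since $\varphi$ preserves $\mu$, the law $\nu$ of $Z_t$ does not depend on $t$, and $\E\abs{\dot Z_t}^2=\mathcal A_0$. For the same reason,
\begin{equation}\label{eq:samelaw}
(Z_1,\varphi(x))\text{ has the same law as }(Z_0,x).
\end{equation}
Also $\norm{Z_0-x}^2\le\mathcal A_0$. As $\nu\le2\mu$, there is an independent random point $B$ with law $2\mu-\nu$.

For random points $F_1,F_2,F_3$, let $[F_1,F_2,F_3]$ denote $F_k$, where $k$ is a uniform index in $\{1,2,3\}$, independent of the rest and chosen once and for all. This is a configuration whenever the three laws add up to $3\mu$. Consider the configurations
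\[
[x,Z_0,B],\qquad[Z_0,x,B],\qquad[Z_1,x,B],\qquad[\varphi(x),Z_0,B].
\]
The first two have a symmetric joint law. By \eqref{eq:samelaw}, so do the last two. In both cases the $L^2$ distance is at most $(2\mathcal A_0/3)^{1/2}$. The middle two are joined by the generalized flow $[Z_t,x,B]$, whose action is $\mathcal A_0/3$. By Lemma~\ref{lem:D}(iii) and Proposition~\ref{prop:gen},
\[
D\big([x,Z_0,B],[\varphi(x),Z_0,B]\big)\le\Big(\pi\sqrt{2/3}+5/\sqrt3\Big)\mathcal A_0^{1/2}\le6\mathcal A_0^{1/2}.
\]
The joint law of this pair is $\frac13(\id,\varphi)_\#\mu+\frac23(\id,\id)_\#\mu$. Any two consecutive terms of
\[
[x,x,x],\quad[\varphi(x),x,x],\quad[\varphi(x),\varphi(x),x],\quad[\varphi(x),\varphi(x),\varphi(x)]
\]
have this same joint law. Therefore
\[
\ell(\varphi)=D(x,\varphi(x))\le18\mathcal A_0^{1/2}\le C\norm{\varphi-\id},
\]
and \autoref{thm:shn} is proved. \qed

\subsection{Comparison with Brenier's distance}

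\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\varphi_*(x)=(x_1,x_2,-x_3)$. By Lemma~\ref{lem:ell}(iii),
\[
\ell(\varphi_*)\le\pi\norm{x_3}=\pi/\sqrt3<1.82 .
\]
Every measure-preserving map of a square is an $L^2$ limit of area-preserving diffeomorphisms that equal the identity near the boundary \cite{BG}. Using longitude and $x_3$ as coordinates, we obtain $\varphi_n\in\Diff$ with $\varphi_n\to\varphi_*$ in $L^2$. By Lemma~\ref{lem:ell}, $\ell(\varphi_n)\to\ell(\varphi_*)$.

The latitude $\lambda=\arcsin x_3$ is $1$-Lipschitz for the spherical distance, and $\norm\lambda^2=\pi^2/4-2$. For a generalized flow $Y$, the curve $t\mapsto\lambda(Y_t)$ lies on the sphere of radius $\norm\lambda$ in $L^2(\Omega)$ and has length at most $\mathcal A(Y)^{1/2}$. Hence
\[
d_B(\varphi_n)\ge\norm\lambda\arccos\frac{\an{\lambda,\lambda\circ\varphi_n}}{\norm\lambda^2}\longrightarrow\pi\norm\lambda>2.14 .
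\]
Take $\varphi=\varphi_n$ with $n$ large.
\end{proof}

\section{Proof of the convergence of minimizing geodesics}\label{sec:short}

We prove \autoref{thm:short} by carrying Brenier's pressure argument \cite{Br89} over to matrices. The coupling $\kappa_U$ takes the place of incompressibility. In this section, constants depend on $\gamma$, $\tau$, and $\Lambda$, but not on $N$.

Write $U=U_N(t)$, $\kappa=\kappa_U$, and
\[
F=\beta_NU^\dagger XU,\qquad G=T_N\gamma_t,\qquad R=F-G,\qquad\varepsilon_N=\norm{R(\tau)}+\frac1N .
\]
Then $R(0)=0$, $\norm R\le2$, and $\varepsilon_N\to0$. By \eqref{eq:cost} and \eqref{eq:inner},
\begin{equation}\label{eq:kappaR}
\int\abs{y-\gamma_t(x)}^2d\kappa=\norm R^2+(1-\norm F^2)+(1-\norm G^2)\le\norm R^2+\frac CN .
\end{equation}
By \eqref{eq:euler}, \eqref{eq:coupling}, and \eqref{eq:inner},
\[
-\an{\ddot G,R}=\an{T_N(a_t\circ\gamma_t),F-G}\ge\int a_t(\gamma_t(x))\cdot\big(y-\gamma_t(x)\big)\,d\kappa-\frac CN .
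\]
Insert \eqref{eq:pressure}. The two pressure terms cancel, because $y$ and $\gamma_t(x)$ both have law $\mu$ under $\kappa$. With \eqref{eq:kappaR} this gives
\begin{equation}\label{eq:force}
-2\an{\ddot G,R}\ge-\Lambda\norm R^2-\frac CN .
\end{equation}

The curves $U$ and $\gamma$ have constant speed. By \eqref{eq:immersion}, $d_N(I,U(\tau))^2/\tau\ge\int_0^\tau\norm{\dot F}^2dt$, and by \eqref{eq:inner}, $\int_0^\tau\norm{\dot G}^2dt\ge L^2/\tau-C/N$. Expand $\norm{\dot F}^2=\norm{\dot G+\dot R}^2$, integrate the cross term by parts, and use \eqref{eq:force}:
\[
\frac{d_N(I,U(\tau))^2-L^2}\tau\ge\int_0^\tau\big(\norm{\dot R}^2-\Lambda\norm R^2\big)\,dt-C\varepsilon_N .
\]
The Poincar\'e inequality for $R(t)-tR(\tau)/\tau$ gives $\int\norm R^2dt\le\frac{\tau^2}{\pi^2}\int\norm{\dot R}^2dt+C\varepsilon_N$. Therefore
\begin{equation}\label{eq:coercive}
\frac{d_N(I,U(\tau))^2-L^2}\tau\ge\Big(1-\frac{\Lambda\tau^2}{\pi^2}\Big)\int_0^\tau\norm{\dot R}^2\,dt-C\varepsilon_N .
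\end{equation}

On the other hand, $\limsup d_N(I,U(\tau))\le d_A(\gamma_\tau)\le L$ by Lemma~\ref{lem:ell}(ii). It follows that $d_N(I,U(\tau))\to L=d_A(\gamma_\tau)$ and $\int\norm{\dot R}^2dt\to0$. Since $R(0)=0$, also $\sup_t\norm R^2\to0$. If $U(\tau)=V_N(\tau)$, then Lemma~\ref{lem:maps}(iii) shows that $\varepsilon_N=O(1/N)$ and that the left side of \eqref{eq:coercive} is nonpositive. In that case the left side, $\int\norm{\dot R}^2dt$, and $\sup_t\norm R^2$ are all $O(1/N)$. As $1-\beta_N=O(1/N)$, this settles the first two quantities in the theorem.

For the third, \eqref{eq:equiv} and $\dot G=T_N(u_t\circ\gamma_t)$ give
\begin{align*}
\norm{P_N-T_N\psi_t}_{H^1_N}&=\norm{\beta_N^{-1}\dot F-U^\dagger(T_Nu_t)U}\\
&\le\beta_N^{-1}\norm{\dot R}+\frac CN+\norm{T_N(u_t\circ\gamma_t)-U^\dagger(T_Nu_t)U}.
\end{align*}
By \eqref{eq:transport} and \eqref{eq:kappaR}, the square of the last term is at most $C(\norm R^2+1/N)$. Squaring and integrating completes the proof. \qed

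\appendix

\section{Long geodesics without conjugate points}\label{sec:conj}

By \autoref{thm:diam}, geodesics in $\SU$ stop minimizing after a length that is bounded independently of $N$. Conjugate points can come much later, as stated in \cite{LLP}.

\begin{proposition}
For every $L>0$ and all sufficiently large $N$, there is a geodesic segment in $\SU$ of length at least $L$ without conjugate points.
\end{proposition}

\begin{proof}
Let $\theta$ be the colatitude, and let primes denote $\partial_\theta$. Put $\tau=2L$ and let $k\ge3\tau^2$ be odd. Consider the zonal flow with angular velocity $w=\cos k\theta$. Its stream function $\psi$ is a polynomial in $x_3$, and $\omega=-\Delta\psi=(w\sin^2\theta)'/\sin\theta$. Since $\norm u^2\to1/3$ as $k\to\infty$, we can fix $k$ with $\norm u>1/2$.

The matrices $P=T_N\psi$ and $W=T_N\omega$ are diagonal in the eigenbasis of $X_3$. So $\exp(-itP/\hbar)$, $0\le t\le\tau$, is a geodesic, of length at least $L$ for large $N$. For traceless Hermitian $Y(t)$ vanishing at $0$ and $\tau$, its index form is
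\[
\mathcal I_N(Y)=\int_0^\tau\big(\norm Z_{H^1_N}^2+\an{W,[Y,Z]_N}\big)\,dt,\qquad Z=\dot Y+[Y,P]_N .
\]
We show that $\mathcal I_N$ is positive definite for large $N$.

\emph{Step 1: the continuous form.} Let $y$ have zero mean and vanish at $t=0,\tau$. Assume that $y$ and $z=\dot y+\{y,\psi\}$ lie in $L^2_tH^1$. We claim that
\begin{equation}\label{eq:index}
\mathcal I(y)\coloneqq\int_0^\tau\big(\norm{\nabla z}^2+\an{\omega,\{y,z\}}\big)\,dt\ge\frac{\pi^2}{\tau^2}\int_0^\tau\norm y^2\,dt .
\end{equation}
Both sides split over the Fourier modes $m$ in the longitude. For $m=0$ the bracket term vanishes and \eqref{eq:index} follows from the Poincar\'e inequalities in space and time. For $m\ne0$, write the Fourier coefficient of $y$ as $\eta(t,\theta)\sin\theta$. By density we may take $\eta$ smooth and zero near the poles. Put $D_t=\partial_t+imw$. In the rest of this step, norms refer to the measure $\frac12\sin^3\theta\,d\theta\,dt$. The contribution of the mode is
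\[
\mathcal I_m=\norm{(D_t\eta)'}^2+(m^2-1)\Big\lVert\frac{D_t\eta}{\sin\theta}\Big\rVert^2+2\norm{D_t\eta}^2+\frac12\int_0^\pi b\,\omega'\sin^2\theta\,d\theta ,
\]
where $b=\re\int_0^\tau im\eta\,\overline{D_t\eta}\,dt$. We have
\[
\omega'\sin^2\theta=(w'\sin^3\theta)'-2w\sin^3\theta,\qquad
w'b'=\int_0^\tau\big(\abs{(D_t\eta)'}^2-\abs{D_t\eta'}^2\big)\,dt .
\]
An integration by parts therefore gives
\[
\mathcal I_m=\norm{D_t\eta'}^2+(m^2-1)\Big\lVert\frac{D_t\eta}{\sin\theta}\Big\rVert^2+2\re\an{\partial_t\eta,D_t\eta}.
\]
Note that $\norm f\le\frac\tau\pi\norm{D_tf}$ whenever $f$ vanishes at $t=0,\tau$. If $\abs m\ge\tau$, it follows that $\mathcal I_m\ge(m^2+1-2\abs m\tau/\pi)\norm{D_t\eta}^2\ge\norm{D_t\eta}^2$.

If $1\le\abs m<\tau$, let $g(\theta)=\int_0^\theta w\sin^3$. The second mean value theorem gives $\abs g\le\frac2k\sin^3\theta$ on $[0,\pi/2]$. The same bound holds on $[\pi/2,\pi]$, because $g(\pi-\theta)=g(\theta)$ for odd $k$. Integrating by parts in $\theta$ and $t$, we get
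\[
\abs{2\re\an{\partial_t\eta,imw\eta}}\le\frac{8\abs m}k\norm{\eta'}\norm{\partial_t\eta}\le\norm{D_t\eta'}\norm{\partial_t\eta}.
\]
Thus $\mathcal I_m\ge\norm{\partial_t\eta}^2$. In both cases \eqref{eq:index} follows.

\emph{Step 2: passage to the limit.} By rotational symmetry, $T_N$ maps $(x_1+ix_2)^l$ to a multiple of $(X_1+iX_2)^l$. The multiple stays bounded as $N\to\infty$, since the norm of this matrix has a positive limit. So for a polynomial $f$, the matrix $T_Nf$ is a polynomial in $X$ of bounded degree with bounded coefficients. The Leibniz rule gives
\begin{equation}\label{eq:comm}
\norm{[A,T_Nf]_N}\le C_f\norm A_{H^1_N}.
\end{equation}
Identify Hermitian matrices with spherical harmonics of degree less than $N$ by an equivariant isometry, chosen so that $T_N$ acts on each degree as a nonnegative scalar. Then $H^1_N$ norms become $H^1$ norms, and the scalars tend to one by Lemma~\ref{lem:coupling}. If $A_N\rightharpoonup a$ in $H^1$, then $[A_N,T_Nf]_N\rightharpoonup\{a,f\}$ in $L^2$. This follows from \eqref{eq:comm} and from \eqref{eq:bracket}, by testing against polynomials. The same holds for weak convergence in $L^2_tH^1$ and $L^2_tL^2$.

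Suppose that, along a subsequence, $\mathcal I_N(Y_N)\le0$ and $\int\norm{Z_N}^2_{H^1_N}dt=1$. The derivatives $Y_N^j=[X_j,Y_N]_N$ satisfy
\[
\dot Y_N^j+[Y_N^j,P]_N=[X_j,Z_N]_N-[Y_N,T_Nu_j]_N .
\]
Since $[\,\cdot\,,P]_N$ is skew, \eqref{eq:comm} and Gr\"onwall's lemma bound $Y_N$ in $L^\infty_tH^1$. Then $\dot Y_N$ is bounded in $L^2_tL^2$. Along a further subsequence, $Y_N\to y$ strongly in $C_tL^2$ and weakly in $L^2_tH^1$, and $Z_N\rightharpoonup z=\dot y+\{y,\psi\}$ in $L^2_tH^1$. As $\an{W,[Y_N,Z_N]_N}=\an{[Z_N,W]_N,Y_N}$, we obtain
\[
\int_0^\tau\an{\omega,\{y,z\}}\,dt\le-1,\qquad\int_0^\tau\norm{\nabla z}^2\,dt\le1 .
\]
So $y\ne0$ and $\mathcal I(y)\le0$, which contradicts \eqref{eq:index}.
\end{proof}

\end{document}
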